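\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Selection by noise for SCL]{Selection by noise for scalar conservation laws with discontinuous flux}
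\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar conservation law whose flux jumps across an interface can have
infinitely many $L^1$-contractive solution semigroups. We prove that vanishing
Brownian transport noise selects exactly one of them. The result holds in every
dimension, for curved and intersecting interfaces, without convexity or crossing
conditions. The limit is deterministic and is characterized by an interface
condition, which we compute for concave fluxes. In general it is neither the
vanishing viscosity solution nor a limit of solutions with mollified flux.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the limit $\sigma\to0$ in
\begin{equation}\label{eq:spde}
du^\sigma+\dv A(x,u^\sigma)\,dt+\sigma\nabla u^\sigma\circ dW_t=0
\quad\text{on }\R_+\times\R^d,\qquad u^\sigma(0,\cdot)=u_0,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion and the flux $A$ jumps across a
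set $\Sigma\subset\R^d$. For $\sigma=0$, Kru\v{z}kov's entropy conditions away
from $\Sigma$ do not determine the solution. A rule at the interface has to be
added, and there may be infinitely many rules leading to $L^1$-contractive
semigroups \cite{AMG,AKR11}. Our main result, Theorem \ref{thm:main}, says that
the noise makes this choice. Omitting some details, it reads as follows.

\begin{thm*}
Let $A$ be piecewise smooth in $x$, let the constants $0$ and $1$ be solutions,
and assume that the two normal fluxes on $\Sigma$ are not affine on any
interval. Then, for every measurable $u_0:\R^d\to[0,1]$, the solutions $u^\sigma$
converge in $L^1(\Omega;L^1_{loc})$ as $\sigma\to0$ to a deterministic function
$u$. It is the unique weak solution that satisfies Kru\v{z}kov's inequalities off
$\Sigma$ and, on $\Sigma$, the condition given by the Brownian germ of Definition
\ref{def:germ}.
\end{thm*}

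The selected solution is not the one given by the usual regularizations. If the
normal fluxes $\phi_-,\phi_+$ are strictly concave and vanish at $0$ and $1$, the
largest flux that can cross the interface is
\[
\max_{\xi\in[0,1]}\min\{\phi_-(\xi),\phi_+(\xi)\},
\]
and this number determines the germ (Theorem \ref{thm:concave}). For
$\phi_-(\xi)=\xi-\xi^3$ and $\phi_+(\xi)=\phi_-(1-\xi)$ it equals $3/8$, while
vanishing viscosity admits a stationary solution with the larger flux
$2/(3\sqrt3)$. Without concavity, vanishing noise, vanishing viscosity and
mollification of the flux can give three different solutions of the same Riemann
problem (Theorem \ref{thm:three}).

Transport noise was shown to restore uniqueness for linear transport equations by
Flandoli, Gubinelli, Priola \cite{FGP}, and for nonlinear equations
$\partial_tu+b(x,u)\cdot\nabla u=0$ with Sobolev coefficients by Gess, Maurelli
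\cite{GM}. The latter authors proposed the limit $\sigma\to0$ as a selection
principle for equations with irregular flux, and pointed to the competing
criteria for discontinuous fluxes as the motivation. We carry out this proposal
for equations in divergence form, which is the form of the models for traffic,
sedimentation and porous media.

Few zero-noise limits are known for problems without uniqueness. We refer to
Bafico, Baldi \cite{BB} and Delarue, Flandoli \cite{DF} for ordinary differential
equations, to Attanasio, Flandoli \cite{AF} for a linear transport equation, and
to Galeati, Giovagnini, Sorella \cite{GGS} for non-selection. For nonlinear
conservation laws the closest result we know is due to Fjordholm, {\O}rke
\cite{FO}. They perturb a one-dimensional law with convex, $x$-independent flux
by a mean-field equation, and prove weak convergence to the Kru\v{z}kov solution.
In our setting the limit is not known in advance, and the interface condition has
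to be constructed from the noise.

On the deterministic side we use the language of germs of Andreianov, Karlsen,
Risebro \cite{AKR11}. The vanishing viscosity germ is studied in \cite{AKR10,AM}
and, for the geometry considered here, by Mitrovi\'c \cite{Mit}. Crasta, De
Cicco, De Philippis, Ghiraldin \cite{CDDG} prove uniqueness for general
dissipative germs under a nondegeneracy condition on the full flux. Effective
junction conditions have been obtained by homogenization in other models, see
Galise, Imbert, Monneau \cite{GIM}, Forcadel, Fayad, Ibrahim \cite{FFI} and
Cardaliaguet, Forcadel, Monneau \cite{CFM}.

Let us describe the proof. After the change of variables $x\mapsto x+\sigma W_t$,
the noise shakes the interface. At the scale $\sigma^2$ in space and time, the
interface is flat and its motion competes with the waves. Hence $\sigma\to0$ is a
long-time limit for a one-dimensional problem with a Brownian interface. We call
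a step function admissible if the expected $L^1$ distance it travels under this
dynamics grows sublinearly. This distance is subadditive, which has two
consequences. The admissible step functions do not depend on a subsequence. And a
step function that is nearly stationary at \emph{one} scale is nearly admissible,
which allows us to show that there are enough of them (Lemma \ref{lem:complete}).

We then compare $u^\sigma$ with solutions that are restarted from a step function
at time intervals of length $T\sigma^2$. This shows that every weak limit of the
laws of $u^\sigma(t,x)$ is a measure-valued solution satisfying the interface
condition (Lemma \ref{lem:limit}). It remains to prove that such a solution is a
Dirac mass. As in \cite{GM} we study $\int f(1-f)\,d\xi$, where $f$ is the kinetic
function, and we deduce uniqueness by averaging two solutions. The obstacle is the
flux of this quantity through $\Sigma$, because only weak traces are available.
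In \cite{AKR11} this is circumvented by comparison with a solution already known
to exist. We instead show directly that the flux has the right sign, by
rewriting the interface condition in terms of quantiles (Lemma
\ref{lem:quantile}). In particular, no nondegeneracy of the tangential fluxes is
needed.

\begin{rem}
The divergence form matters. We make no claim about the zero-noise limit of the
non-conservative equation in \cite{GM}, which can be random already in the linear
case \cite{AF}.
\end{rem}

\subsection{Notation}
We write $u_t=u(t,\cdot)$, $W_t^*=\sup_{s\le t}|W_s|$ and
$\la z\ra=(1+|z|^2)^{1/2}$, and $(\mathcal F_t)$ is the filtration of $W$. All
solutions take values in $[0,1]$. The state variable is $\xi$, and
$A_\xi=\partial_\xi A$. In $\dv A(x,c)$ the state $c$ is frozen. A Young measure is
a measurable family $\nu=(\nu_{t,x})$ of probability measures on $[0,1]$, and
$\la\nu,g\ra=\int g\,d\nu$. We set
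\[
Q(x,a,c)=1_{a>c}\big(A(x,a)-A(x,c)\big),\qquad
q_\pm(a,c)=1_{a>c}\big(\phi_\pm(a)-\phi_\pm(c)\big).
\]
A function is \emph{nowhere affine} if it is not affine on any nontrivial
subinterval of $[0,1]$.

\subsection{Organization of the paper}
Section \ref{sec:def} defines the perturbed dynamics, the Brownian germ and the
notion of solution for the limit. Convergence is proved in Section \ref{sec:main}
and the germ is studied in Section \ref{sec:germ}. Appendix A contains a
stability estimate for fixed $\sigma>0$.

\section{Definitions and the Brownian germ}\label{sec:def}

Our assumptions are the following.
\begin{enumerate}
\item[(A1)] The set $\Sigma$ is closed and
$\cH^{d-1}(\Sigma\cap B_r(x))\le Cr^{d-1}$ for all $x$ and $r\le1$. Near each of
its points outside a closed $\cH^{d-1}$-null set $\Sigma_0$, it is a smooth
hypersurface. Its complement is the disjoint union of finitely many open sets
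$D_i$, and $A=A_i$ on $D_i$ with $A_i\in C_b^\infty(\R^d\times\R;\R^d)$.
\item[(A2)] $\dv A(\cdot,0)=\dv A(\cdot,1)=0$ in the sense of distributions.
\end{enumerate}
For $x\in\Sigma\setminus\Sigma_0$ choose a unit normal $\bn$, let $A_\pm$ be the
fluxes on the sides to which $\pm\bn$ point, and put
$\phi^x_\pm=A_\pm(x,\cdot)\cdot\bn$. By (A2), $\phi_-^x$ and $\phi_+^x$ agree at $0$
and at $1$.
\begin{enumerate}
\item[(A3)] For $\cH^{d-1}$-a.e.\ $x\in\Sigma$, both $\phi^x_-$ and $\phi^x_+$ are
nowhere affine.
\end{enumerate}
Only states in $[0,1]$ matter, so we may assume $A=0$ for $\xi\notin[-1,2]$.

\subsection{The perturbed equation}
Let $\cA_K$ be the class of fluxes that vanish for $\xi\notin[-1,2]$, have bounded
$\xi$-derivatives of all orders, satisfy (A2) and $|A|+|A_\xi|+|A_{\xi\xi}|\le K$,
and admit a measure $\mu_A$ such that
\[
|D_xA(\cdot,\xi)|+|D_xA_\xi(\cdot,\xi)|\le\mu_A\quad\text{for all }\xi,\qquad
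\mu_A(B_r(x))\le Kr^{d-1}\quad\text{for }x\in\R^d,\ r\le1 .
\]
A flux satisfying (A1) and (A2) belongs to some $\cA_K$, with
$\mu_A=C(dx+\cH^{d-1}|_\Sigma)$. The class is invariant under mollification in $x$
and under $A\mapsto A(x_0+\lambda\,\cdot,\cdot)$ for $0<\lambda\le1$.

Call $A\in\cA_K$ \emph{regular} if $A\in C_b^\infty$. For regular $A$, the entropy
solution of \eqref{eq:spde} is defined through the flow transformation, as in
\cite{GM}: the function $\tilde u(t,x)=u(t,x+\sigma W_t)$ is the Kru\v{z}kov
solution \cite{Kru} of
\begin{equation}\label{eq:random}
\partial_t\tilde u+\dv A(x+\sigma W_t,\tilde u)=0 .
\end{equation}
It takes values in $[0,1]$ by (A2). The next proposition, proved in Appendix A,
shows that all smooth approximations of $A$ within $\cA_K$ lead to the same
solution. This is what we mean by $u^\sigma$.

\begin{prop}\label{prop:stab}
Let $\sigma\in(0,1]$. The map $(A,u_0)\mapsto u$ has a unique extension from regular
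fluxes to $\cA_K$ with the following property. If $A_j,A\in\cA_K$, and $A_j\to A$ and
$u^j_0\to u_0$ in $L^1_{loc}$, then
$\sup_{t\le T}\E\|u^j_t-u_t\|_{L^1(B_R)}\to0$ for all $T,R$.
\end{prop}

Let $S^\sigma_{s,t}$ be the solution operator from time $s$ to time $t$. The
following properties hold for regular fluxes by Kru\v{z}kov's theory and It\^o's
formula, and they pass to the limit along mollifications of $A$. By (S2) the
operators are equicontinuous on $L^1_{loc}$, so that they can be applied to random
data. Below $u,v$ are solutions with the same flux and $\mathcal F_s$-measurable
data at time $s$.
\begin{enumerate}
\item[(S1)] $S^\sigma_{s,t}$ is independent of $\mathcal F_s$, has the law of
$S^\sigma_{0,t-s}$, and $S^\sigma_{s,t}S^\sigma_{r,s}=S^\sigma_{r,t}$. The function
$u^\sigma(\sigma^2t,x_0+\sigma^2z)$ is the solution with noise intensity $1$, flux
$A(x_0+\sigma^2z,\cdot)$ and Brownian motion $\sigma^{-1}W_{\sigma^2t}$.
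\item[(S2)] Almost surely, for all $R$ and with $R'=R+K(t-s)+\sigma|W_t-W_s|$,
\[
\|u_t-v_t\|_{L^1(B_R)}\le\|u_s-v_s\|_{L^1(B_{R'})}.
\]
\item[(S3)] For every nonnegative $\varphi\in C_c^\infty$,
\[
\E\int(u-v)^+\varphi\,dx\Big|_s^t\le
\E\int_s^t\!\!\int(u-v)^+\Big(\partial_t\varphi+\frac{\sigma^2}2\Delta\varphi\Big)
+Q(x,u,v)\cdot\nabla\varphi\,dx\,dr .
\]
\item[(S4)] If $u_0$ equals a constant $c$ in an open set $D$ and $|\dv A|\le M$ in
$D\times\R$, then $|u_t(x)-c|\le Mt$ for a.e.\ $x$ with
$\dist(x,D^c)>Kt+2\sigma W_t^*$.
\item[(S5)] Almost surely, $\tilde u$ is a weak solution of \eqref{eq:random}, and an
entropy solution in every open set in which the flux is smooth in $x$.
\end{enumerate}

\subsection{The Brownian germ}\label{ssec:germ}
Let $d=1$ and $A(x,\cdot)=\phi_\pm$ for $\pm x>0$, where $\phi_\pm$ are smooth and
agree at $0$ and at $1$. We identify a pair $k=(k_-,k_+)\in[0,1]^2$ with the step
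function equal to $k_\pm$ for $\pm x>0$. By (S4),
\begin{equation}\label{eq:support}
S^\sigma_{0,t}k=k\quad\text{for }|x|>Kt+2\sigma W_t^* .
\end{equation}

\begin{defn}\label{def:germ}
Set
\[
e(k,T)=\E\|S^1_{0,T}k-k\|_{L^1(\R)},\qquad\gamma(k)=\inf_{T>0}\frac{e(k,T)}T .
\]
The \emph{Brownian germ} of $(\phi_-,\phi_+)$ is $\cG=\{k\in[0,1]^2:\gamma(k)=0\}$.
\end{defn}

\begin{lem}\label{lem:germ}
We have $\gamma(k)=\lim_{T\to\infty}e(k,T)/T$, the function $\gamma$ is Lipschitz,
and
\begin{equation}\label{eq:onescale}
\E\|S^\sigma_{0,r}k-k\|_{L^1(\R)}=\sigma^2e(k,r/\sigma^2)\ge r\gamma(k)
\quad\text{for all }\sigma,r>0 .
\end{equation}
Every $k\in\cG$ satisfies the Rankine--Hugoniot relation $\phi_-(k_-)=\phi_+(k_+)$.
\end{lem}

\begin{proof}
By \eqref{eq:support} and (S2), $e(k,T)$ and its Lipschitz constant in $k$ are at
most $C(T+\sqrt T)$. By (S1) and (S2),
\[
\|S^1_{0,T+T'}k-k\|_{L^1}\le\|S^1_{0,T}k-k\|_{L^1}+\|S^1_{T,T+T'}k-k\|_{L^1},
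\]
so $e(k,\cdot)$ is subadditive. This gives the first two claims, and
\eqref{eq:onescale} follows by scaling. Conservation of mass gives
$\E\int(S^1_{0,T}k-k)\,dx=T(\phi_-(k_-)-\phi_+(k_+))$, which implies the last claim.
\end{proof}

In any dimension, for $x\in\Sigma\setminus\Sigma_0$, we write $e(x,k,T)$,
$\gamma(x,k)$ and $\cG(x)$ for the objects associated with $(\phi_-^x,\phi_+^x)$. By
Proposition \ref{prop:stab} and \eqref{eq:support}, $e$ is continuous in $x$.
Reversing $\bn$ only exchanges the entries of $k$, since $-W$ is a Brownian motion.

\subsection{Generalized entropy solutions}
Consider Young measures that satisfy
\begin{equation}\label{eq:weak}
\partial_t\la\nu,\xi\ra+\dv\la\nu,A(x,\cdot)\ra=0\quad\text{in }(0,\infty)\times\R^d
\end{equation}
and, for all $c\in[0,1]$,
\begin{equation}\label{eq:entropy}
\partial_t\la\nu,(\cdot-c)^+\ra+\dv\la\nu,Q(x,\cdot,c)\ra+\nu((c,1])\dv A(x,c)\le0
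\quad\text{in }(0,\infty)\times(\R^d\setminus\Sigma).
\end{equation}

Such Young measures have weak traces. Near a point of $\Sigma\setminus\Sigma_0$
write, after a rotation, $\Sigma=\{x_d=g(x')\}$, and use the coordinates $(x',y)$
with $y=x_d-g(x')$. We call this a \emph{chart}. The change of variables preserves
Lebesgue measure and the form of \eqref{eq:weak} and \eqref{eq:entropy}. The last
component of the new flux equals $J\phi^x_\pm$ at $y=0^\pm$, where
$J=\la\nabla g\ra$ is the density of $\cH^{d-1}|_\Sigma$.

Test the last component of $\la\nu,Q(\cdot,\cdot,c)\ra$ with a nonnegative
$\psi(t,x')$. The result is a bounded function of $y$, whose derivative is bounded
from above for $y\ne0$ by \eqref{eq:entropy}. It therefore has essential one-sided
limits at $0$. Let $\nu^\pm$ be any weak limit point of
$\eta^{-1}\int_0^\eta\nu_{t,x',\pm y}\,dy$ as $\eta\to0$. Then, for all $c$,
\begin{equation}\label{eq:trace}
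\la\nu_{t,x',y},q_\pm(\cdot,c)\ra\overset{*}{\rightharpoonup}
\la\nu^\pm_{t,x'},q_\pm(\cdot,c)\ra\quad\text{in }L^\infty_{t,x'}
\end{equation}
as $y\to0^\pm$ outside a null set. The right-hand side is the normal trace of the
entropy flux. It is independent of the choices made and is linear in $\nu$. Taking
$c=0$ and using \eqref{eq:weak}, we get
\begin{equation}\label{eq:RH}
\la\nu^-,\phi_-\ra=\la\nu^+,\phi_+\ra\quad\text{a.e.\ on }(0,\infty)\times\Sigma .
\end{equation}

\begin{defn}\label{def:sol}
A Young measure $\nu$ is a \emph{generalized $\cG$-entropy solution} with datum
$u_0$ if it satisfies \eqref{eq:weak} and \eqref{eq:entropy}, if
\begin{equation}\label{eq:initial}
\lim_{\tau\to0}\frac1\tau\int_0^\tau\!\!\int_{B_R}\la\nu_{t,x},|\cdot-u_0(x)|\ra\,dx\,dt=0
\quad\text{for all }R,
\end{equation}
and if, for a.e.\ $(t,x)\in(0,\infty)\times\Sigma$,
\begin{equation}\label{eq:interface}
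\la\nu^+,q_+(\cdot,k_+)\ra\le\la\nu^-,q_-(\cdot,k_-)\ra\quad\text{for all }k\in\cG(x).
\end{equation}
If $\nu=\delta_{u(t,x)}$, we call $u$ a \emph{$\cG$-entropy solution}.
\end{defn}

\section{The zero-noise limit}\label{sec:main}

\begin{thm}\label{thm:main}
Assume (A1)--(A3) and let $u_0:\R^d\to[0,1]$ be measurable. Then there is exactly one
$\cG$-entropy solution $u$ with datum $u_0$, and
\[
\lim_{\sigma\to0}\E\int_0^T\!\!\int_{B_R}|u^\sigma-u|\,dx\,dt=0\quad\text{for all }T,R>0 .
\]
Two such solutions satisfy
$\|u_t-v_t\|_{L^1(B_R)}\le\|u_0-v_0\|_{L^1(B_{R+Kt})}$ for a.e.\ $t$.
\end{thm}

The theorem rests on two lemmas.

\begin{lem}\label{lem:limit}
Assume (A1) and (A2). Let $\nu^\sigma_{t,x}$ be the law of $u^\sigma(t,x)$. Every weak
limit point of $\nu^\sigma$ as $\sigma\to0$ is a generalized $\cG$-entropy solution
with datum $u_0$.
\end{lem}

\begin{lem}\label{lem:dirac}
Assume (A1)--(A3). Every generalized $\cG$-entropy solution is a Dirac mass for
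a.e.\ $(t,x)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Young measures on $[0,1]$ are weakly compact, so a generalized solution exists by
Lemma \ref{lem:limit}. The average of two generalized solutions with datum $u_0$ is
again one. By Lemma \ref{lem:dirac} it is a Dirac mass, so the two coincide. Hence
the whole family $\nu^\sigma$ converges weakly to a single $\delta_u$. Testing with
$1_{(0,T)\times B_R}|\xi-u(t,x)|$ gives the convergence. The last estimate is the
limit of (S2).
\end{proof}

\begin{cor}\label{cor:maximal}
Let $\phi_\pm$ be nowhere affine. A pair $k\in[0,1]^2$ belongs to $\cG$ if and only if
$\phi_-(k_-)=\phi_+(k_+)$ and
\begin{equation}\label{eq:dissipative}
q_+(k_+,k'_+)\le q_-(k_-,k'_-)\quad\text{for all }k'\in\cG .
\end{equation}
That is, $\cG$ is a maximal $L^1$-dissipative germ in the sense of \cite{AKR11}.
For a weak solution with strong traces $u_\pm$, condition \eqref{eq:interface} says
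that $(u_-,u_+)\in\cG(x)$.
\end{cor}

\begin{proof}
The two conditions say that the step function $k$ is a stationary $\cG$-entropy
solution. By Theorem \ref{thm:main} and \eqref{eq:support}, this is equivalent to
$\int_0^T\E\|S^\sigma_{0,t}k-k\|_{L^1}\,dt\to0$ for all $T$. By Lemma \ref{lem:germ} the
limit of this integral is $\gamma(k)T^2/2$.
\end{proof}

We now prove the two lemmas, starting with the passage to the limit.

\begin{proof}[Proof of Lemma \ref{lem:limit}]
Let $\nu^\sigma\to\nu$ along a sequence.

\emph{Step 1: Away from the interface.} For regular fluxes, It\^o's formula shows
that $\nu^\sigma$ satisfies \eqref{eq:weak} and \eqref{eq:entropy}, including the
initial terms, with $\frac{\sigma^2}2\Delta\la\nu^\sigma,\xi\ra$ and
$\frac{\sigma^2}2\Delta\la\nu^\sigma,(\cdot-c)^+\ra$ added on the right. After
integration against a nonnegative continuous function of $c$, these relations are
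stable under weak convergence. We remove first the mollification and then
$\sigma$. This gives \eqref{eq:weak}, and \eqref{eq:entropy} for a.e.\ $c$, hence for
all $c$ by right-continuity. For nonnegative $\psi\in C_c^\infty(\R^d\setminus\Sigma)$,
the initial terms give
\[
\limsup_{\tau\to0}\frac1\tau\int_0^\tau\!\!\int\la\nu,|\cdot-c|\ra\psi\le\int|u_0-c|\psi .
\]
Approximating $u_0$ by piecewise constant functions yields \eqref{eq:initial}, as in
\cite{DiP}.

\emph{Step 2: One microscopic time step.} Fix a chart $O$, an arbitrary
$k\in[0,1]^2$ and $T>0$. Let $\kappa=k_\pm$ on $O\cap\{\pm y>0\}$ and $\kappa=0$
outside $O$. Put $\tau=T\sigma^2$ and $M=\max_i\|\dv A_i\|_\infty$. By (S4), for $x$ in
a fixed compact subset of $O$ and $t\le\tau$,
\begin{equation}\label{eq:tail}
\E|S^\sigma_{0,t}\kappa-\kappa|(x)\le M\tau+\PP\big(KT+2W_T^*\ge c_0|y|/\sigma^2\big),
\end{equation}
where $c_0>0$ depends on the compact set. Let
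$E_\sigma=\E|S^\sigma_{0,\tau}\kappa-\kappa|$. We claim that, for nonnegative
$\psi\in C_c(O)$,
\begin{equation}\label{eq:onestep}
\limsup_{\sigma\to0}\frac1\tau\int E_\sigma\psi\,dx\le
M\int\psi\,dx+\int_\Sigma\frac{e(x,k,T)}T\,\psi\,d\cH^{d-1}.
\end{equation}
By \eqref{eq:tail}, the region $|y|>R\sigma^2$ contributes at most $M\int\psi$ plus a
quantity that tends to $0$ as $R\to\infty$, uniformly in $\sigma$. Averaging over
tangential translations, we write the contribution of $|y|\le R\sigma^2$ as
\[
\frac1T\int dx'\int_{(0,1)^{d-1}}dz'\int_{-R}^R
(E_\sigma\psi)\big(x'+\sigma^2z',\,g(x'+\sigma^2z')+\sigma^2\eta\big)\,d\eta .
\]
Fix $x_0=(x',g(x'))\in O$. The rescaled fluxes $A(x_0+\sigma^2z,\cdot)$ stay in $\cA_K$
and converge in $L^1_{loc}$ to the flux equal to $A_\pm(x_0,\cdot)$ for
$\pm z\cdot\bn>0$. The rescaled data converge to $k(z\cdot\bn)$. For this flux and
datum, the solution is the one-dimensional solution of Section \ref{ssec:germ},
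evaluated at $z\cdot\bn$ and driven by $W\cdot\bn$. Indeed, this is true for the
mollified fluxes. By (S1) and Proposition \ref{prop:stab},
\[
E_\sigma(x_0+\sigma^2z)\to\E|S^1_{0,T}k-k|(z\cdot\bn)\quad\text{in }L^1_{loc}(dz).
\]
At $z=(z',\nabla g(x')\cdot z'+\eta)$ we have $z\cdot\bn=\eta/J$. So the two inner
integrals converge to a limit that is at most $J\,e(x_0,k,T)\psi(x_0)$. Dominated
convergence in $x'$, followed by $R\to\infty$, proves \eqref{eq:onestep}.

\emph{Step 3: The interface condition.} Let $t_j=j\tau$ and
$v_t=S^\sigma_{t_j,t}\kappa$ for $t\in(t_j,t_{j+1}]$. Take a nonnegative
$\varphi\in C_c^\infty((0,\infty)\times O)$. Apply (S3) to $u^\sigma$ and $v$ on each
interval. At the right endpoint use
$(u^\sigma-\kappa)^+\le(u^\sigma-v)^++|v-\kappa|$, and sum over $j$. By (S1),
\[
0\le\E\iint(u^\sigma-v)^+\Big(\partial_t\varphi+\frac{\sigma^2}2\Delta\varphi\Big)
+Q(x,u^\sigma,v)\cdot\nabla\varphi
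+\frac1\tau\int E_\sigma\,\tau\sum_j\varphi(t_j,\cdot)\,dx .
\]
By \eqref{eq:tail} we may replace $v$ by $\kappa$ in the first integral as
$\sigma\to0$. The Riemann sum converges uniformly to $\int\varphi\,dt$. We use
\eqref{eq:onestep} and then let $T\to\infty$, to get
\[
0\le\iint\la\nu,(\cdot-\kappa)^+\ra\partial_t\varphi+\la\nu,Q(x,\cdot,\kappa)\ra\cdot\nabla\varphi
+M\varphi+\iint_\Sigma\gamma(x,k)\varphi\,d\cH^{d-1}dt .
\]
Concentrating $\varphi$ on $\{y=0\}$ and using \eqref{eq:trace} gives
\[
\la\nu^+,q_+(\cdot,k_+)\ra-\la\nu^-,q_-(\cdot,k_-)\ra\le\gamma(x,k)
\]
for a.e.\ $(t,x)$. Both sides are continuous in $k$, so the exceptional set can be
chosen independent of $k$. This proves \eqref{eq:interface}.
\end{proof}

Lemma \ref{lem:limit} would say nothing if $\cG$ were too small. The next lemma
excludes this, and it is the only place in this section where nonlinearity of the
flux is used directly. We need two classical facts on $[0,1]$-valued entropy
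solutions of $\partial_tu+\partial_x\phi(u)=0$ with $\phi$ smooth and nowhere affine.
\begin{enumerate}
\item[(F1)] The set of such solutions on an open subset of $\R^2$ is compact in
$L^1_{loc}$ (Tartar \cite{Tar}).
\item[(F2)] A solution on $(0,T)\times(0,\infty)$ has a strong trace $k(t)$, that is,
$r^{-1}\int_0^T\int_0^r|u(t,x)-k(t)|\,dx\,dt\to0$ as $r\to0$ (Panov \cite{Pan}; see
also \cite[Section 2]{AKR11}).
\end{enumerate}

\begin{lem}\label{lem:complete}
Let $\phi_\pm$ be nowhere affine and $p\in[0,1]^2$. There is a probability measure
$\pi$ on $\cG$ such that, for both choices of sign,
\begin{equation}\label{eq:complete}
\pm\int q_\pm(k_\pm,c)\,d\pi(k)\ge0\ \ \text{if }c\ge p_\pm,\qquad
\pm\int q_\pm(c,k_\pm)\,d\pi(k)\ge0\ \ \text{if }c\le p_\pm .
\end{equation}
\end{lem}

\begin{proof}
Let $u^\sigma_t=S^\sigma_{0,t}p$ for $t\le2$, and let $\sigma\to0$ along a sequence. Fix
$\eta>0$. By (S5), with probability tending to one, $\tilde u^\sigma$ is an entropy
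solution with flux $\phi_\pm$ in $\{\pm x>\eta\}$. By (F1), the laws of
$\tilde u^\sigma$ are tight in $L^1_{loc}([0,2]\times\R)$. Since $\sigma W\to0$
uniformly, $u^\sigma$ and $\tilde u^\sigma$ converge in law, along a subsequence, to the
same random function $u$. Almost surely, $u$ is an entropy solution with flux
$\phi_\pm$ in $\{\pm x>0\}$, and $u=p$ for $|x|>Kt$. Let $k(t)=(k_-(t),k_+(t))$ be its
traces, given by (F2), and let $\pi$ be the law of $k(t)$ under $dt\otimes\PP$ on
$(0,1)\times\Omega$.

For $c\ge p_\pm$, integrate the entropy inequality for $(u-c)^+$ over
$(0,1)\times\{\pm x>0\}$. This entropy is nonnegative and vanishes initially, so
$\pm\int_0^1q_\pm(k_\pm(t),c)\,dt\ge0$. Using $(c-u)^+$ for $c\le p_\pm$ in the same
way, we obtain \eqref{eq:complete}.

It remains to show that $\pi(\cG)=1$. For $r\in(0,1)$, let $\kappa_r(w)$ be the pair
of averages of a function $w$ over $(-r,0)$ and $(0,r)$. Fix $t\le1$ and put
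$\kappa=\kappa_r(u^\sigma_t)$. This pair is independent of $S^\sigma_{t,t+r}$. By
\eqref{eq:onescale}, then \eqref{eq:support}, and then (S2),
\begin{align*}
r\,\E\gamma(\kappa)&\le\E\|S^\sigma_{t,t+r}\kappa-\kappa\|_{L^1(\R)}\\
&\le\E\|S^\sigma_{t,t+r}\kappa-u^\sigma_{t+r}\|_{L^1(B_{Kr})}
+\E\|u^\sigma_{t+r}-\kappa\|_{L^1(B_{Kr})}+C\sigma\sqrt r\\
&\le\E\|u^\sigma_t-\kappa\|_{L^1(B_{2Kr})}
+\E\|u^\sigma_{t+r}-\kappa\|_{L^1(B_{Kr})}+C\sigma\sqrt r .
\end{align*}
After integration in $t$, each expectation is that of a bounded continuous
functional of $u^\sigma$. Letting $\sigma\to0$, we find
\[
\E\int_0^1\gamma(\kappa_r(u_t))\,dt\le\frac1r\,\E\int_0^1\!\!\int_{B_{2Kr}}
|u_t-\kappa_r(u_t)|+|u_{t+r}-\kappa_r(u_t)|\,dx\,dt .
\]
As $r\to0$, the right-hand side tends to $0$, by (F2) and the continuity of
translations of $k(\cdot)$ in $L^1$. The left-hand side tends to $\int\gamma\,d\pi$.
\end{proof}

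\begin{lem}\label{lem:quantile}
Let $\phi_\pm$ be nowhere affine, and let $\nu^\pm$ be probability measures on $[0,1]$
satisfying \eqref{eq:RH} and \eqref{eq:interface}. Then
\[
\iint q_+(a,c)\,\nu^+(da)\nu^+(dc)\le\iint q_-(a,c)\,\nu^-(da)\nu^-(dc).
\]
\end{lem}

\begin{proof}
Let $c_\pm:(0,1)\to[0,1]$ be the nondecreasing functions that push Lebesgue measure
forward to $\nu^\pm$, and set $N_\pm(s)=\int_s^1\phi_\pm(c_\pm(r))\,dr$. Then
\[
\iint q_\pm\,d\nu^\pm d\nu^\pm=\iint_{r>s}\big[\phi_\pm(c_\pm(r))-\phi_\pm(c_\pm(s))\big]dr\,ds
=2\int_0^1N_\pm(s)\,ds-N_\pm(0).
\]
Since $N_+(0)=N_-(0)$ by \eqref{eq:RH}, it suffices to show that $N_+(s)\le N_-(s)$ for
each $s\in(0,1)$.

Let $\pi$ be given by Lemma \ref{lem:complete} for $p=(c_-(s),c_+(s))$. By Lemma
\ref{lem:germ}, $\int\phi_-(k_-)\,d\pi$ and $\int\phi_+(k_+)\,d\pi$ have a common value
$F$. Now $q_\pm(c,k)=\phi_\pm(c)-\phi_\pm(k)+q_\pm(k,c)$, so \eqref{eq:complete} gives
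\[
\int q_-(c_-(r),k_-)\,d\pi\le1_{r>s}\big(\phi_-(c_-(r))-F\big),\qquad
\int q_+(c_+(r),k_+)\,d\pi\ge1_{r>s}\big(\phi_+(c_+(r))-F\big)
\]
for all $r\in(0,1)$. Integrate these in $r$, and integrate \eqref{eq:interface} against
$\pi$. The result is
\[
N_+(s)-(1-s)F\le\int\la\nu^+,q_+(\cdot,k_+)\ra\,d\pi
\le\int\la\nu^-,q_-(\cdot,k_-)\ra\,d\pi\le N_-(s)-(1-s)F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dirac}]
Let $f(t,x,\xi)=\nu_{t,x}((\xi,1])$ and
\[
\mathcal V=\iint(a-c)^+\nu(da)\nu(dc)=\int_0^1f(1-f)\,d\xi,\qquad
\mathcal Q=\iint Q(x,a,c)\,\nu(da)\nu(dc).
\]
We prove that
\begin{equation}\label{eq:variance}
\partial_t\mathcal V+\dv\mathcal Q\le0\quad\text{in }(0,\infty)\times\R^d .
\end{equation}
Since $|\mathcal Q|\le K\mathcal V$ and $\mathcal V$ has zero initial value by
\eqref{eq:initial}, integration over cones then gives $\mathcal V=0$.

We double the variables with a one-sided kernel, as is done for boundary value
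problems in \cite{IV,BV}. Work in the coordinates of a chart and in the region
$y>0$. Let $\varphi\ge0$ be a test function that need not vanish at $y=0$. Put
$\psi=\varphi(t,x)\varrho_\eps(t-s,x-\bar x)$, where $\varrho_\eps$ is a compactly
supported product mollifier such that $\bar y>y$ on the support. By
\eqref{eq:entropy} and \eqref{eq:trace}, for every $c$,
\begin{multline*}
\iint_{y>0}\int\Big[(a-c)^+\partial_t\psi+Q(x,a,c)\cdot\nabla_x\psi
-1_{a>c}\dv A(x,c)\psi\Big]\nu_{t,x}(da)\\
+\iint_{y=0}J\la\nu^+,q_+(\cdot,c)\ra\psi\ge0 .
\end{multline*}
As a function of $(s,\bar x)$, $\psi$ vanishes near the interface. Subtracting
\eqref{eq:weak} from \eqref{eq:entropy}, and letting the constant increase to $a$, gives
\[
\iint\int\Big[(a-c)^+\partial_s\psi+Q(\bar x,a,c)\cdot\nabla_{\bar x}\psi
+1_{a>c}\dv A(\bar x,a)\psi\Big]\nu_{s,\bar x}(dc)\ge0 .
\]
Integrate the first inequality against $\nu_{s,\bar x}(dc)\,ds\,d\bar x$ and the second
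against $\nu_{t,x}(da)\,dt\,dx$, and add. With $z=x-\bar x$, the interior integrand is
\[
\big[(a-c)^+\partial_t\varphi+Q(x,a,c)\cdot\nabla\varphi\big]\varrho_\eps
+\varphi\sum_{i,j}\partial_{z_i}(z_j\varrho_\eps)\,\partial_{x_j}Q_i(x,a,c),
\]
up to a term with integral $O(\eps)$. The kernels $\partial_{z_i}(z_j\varrho_\eps)$ have
mean zero and are bounded in $L^1$. By continuity of translations of $f$ in
$L^1_{loc}$, the interior terms converge to
$\iint_{y>0}\mathcal V\partial_t\varphi+\mathcal Q\cdot\nabla\varphi$.

With $f^+=\nu^+((\xi,1])$, the boundary term is
\[
\iint_{y=0}\iint\int_0^1J\varphi\,\varrho_\eps\,\phi_+'(\xi)\,f^+(t,x',\xi)\,
\big(1-f(s,\bar x,\xi)\big)\,d\xi\,ds\,d\bar x\,dt\,dx' .
\]
By \eqref{eq:trace}, $\phi_+'f$ converges weakly-$*$ to $\phi_+'f^+$ in
$L^\infty_{s,\bar x',\xi}$ as $\bar y\to0^+$. The mollification of $J\varphi f^+$ in
$(t,x')$ converges strongly in $L^1$, and $\phi'_+$ is continuous in $x'$. So the
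boundary term converges to $\iint_{y=0}J\varphi\iint q_+\,d\nu^+d\nu^+$.

The same argument applies in $y<0$. Adding the two results and using Lemma
\ref{lem:quantile},
\[
\iint\mathcal V\partial_t\varphi+\mathcal Q\cdot\nabla\varphi\ge
\iint_{y=0}J\varphi\Big(\iint q_-\,d\nu^-d\nu^--\iint q_+\,d\nu^+d\nu^+\Big)\ge0 .
\]
Away from $\Sigma$ the computation is the same, without boundary terms. Thus
\eqref{eq:variance} holds off $\Sigma_0$. Since $\cH^{d-1}(\Sigma_0)=0$, every compact part
of $\Sigma_0$ can be cut off by functions that tend to $1$ a.e.\ and whose gradients tend
to $0$ in $L^1$. As $\mathcal Q$ is bounded, \eqref{eq:variance} follows.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} holds with the same limit if $A$ is mollified at a scale
$o(\sigma^2)$, so that \eqref{eq:spde} has smooth coefficients. Indeed,
\eqref{eq:tail} remains true with $KT+1$ in place of $KT$, and the rescaled fluxes in the
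proof of \eqref{eq:onestep} have the same limit.
\end{rem}

\section{Identification of the germ}\label{sec:germ}

Since $\cG(x)$ depends only on the normal fluxes, we take $d=1$ and $\phi_\pm$ nowhere
affine, and we write $\phi(x,\cdot)=\phi_\pm$ for $\pm x>0$.

\begin{thm}\label{thm:concave}
Let $\phi_\pm$ be strictly concave on $[0,1]$ and vanish at $0$ and $1$. Put
$\bar F=\max_{[0,1]}\min\{\phi_-,\phi_+\}$. Then $\cG$ consists of the pairs $k$ such that
\[
\phi_-(k_-)=\phi_+(k_+)\le\bar F,\qquad\text{with equality if }\ \phi_-'(k_-)<0<\phi_+'(k_+).
\]
\end{thm}

\begin{thm}\label{thm:three}
There are smooth, nowhere affine fluxes $\phi_\pm$ and a Riemann datum for which the mass
crossing $x=0$ during the time interval $[0,1]$ is
\begin{enumerate}
\item equal to $1$ for the vanishing viscosity solution;
\item at most $1/2$ for every limit of entropy solutions with $\sigma=0$ and flux mollified
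in $x$ by a nonnegative even kernel;
\item strictly between $1/2$ and $1$ for the zero-noise limit.
\end{enumerate}
\end{thm}

About vanishing viscosity we use only the following consequence of the explicit
description of its germ in \cite{AKR10,AKR11}. If $k_->k_+$,
$\phi_-(k_-)=\phi_+(k_+)=F$ and $\phi_\pm\le F$ on $[k_+,k_-]$, then $k$ is a stationary
vanishing viscosity solution. For the cubic example of the introduction this applies to
$k=(3^{-1/2},1-3^{-1/2})$, whose flux $2/(3\sqrt3)$ exceeds $\bar F=3/8$.

Both proofs use the potential of the solution. For a Riemann datum $p$ and $\sigma=1$,
let $V$ be the Lipschitz function with
\[
\partial_xV=\tilde u,\qquad\partial_tV=-\phi(x+W_t,\tilde u),\qquad V(0,0)=0 .
\]
Then $-V(T,0)=T\phi_-(p_-)-\int_{-\infty}^0(\tilde u_T-p_-)\,dx$ is the mass that has
crossed $x=0$. Let $u$ be the zero-noise limit with datum $p$. Potentials are uniformly
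Lipschitz, so scaling and Theorem \ref{thm:main} give
\begin{equation}\label{eq:flux}
F(p):=-\lim_{T\to\infty}\frac{\E V(T,0)}T=\int_0^1\phi_-(u(t,0^-))\,dt .
\end{equation}
By (F2) and Corollary \ref{cor:maximal}, $F(p)$ is an average of fluxes of elements of
$\cG$. Also $F(k)=\phi_-(k_-)$ for $k\in\cG$.

The mollified flux is $\phi^\eps=(1-\vartheta_\eps)\phi_-+\vartheta_\eps\phi_+$, where
$\vartheta_\eps(x)\in[0,1]$ equals $1_{x>0}$ for $|x|>\eps$. The corresponding potential
$V^\eps$ is the viscosity solution of
$\partial_tV+\phi^\eps(x+W_t,\partial_xV)=0$, because entropy and viscosity solutions are
both vanishing viscosity limits (see \cite{KR}). By Proposition \ref{prop:stab} and
(S4), $V^\eps\to V$ in probability, uniformly on $[0,T]\times\R$.

\begin{lem}\label{lem:bounds}
(a) If $\phi_\pm(\xi)\le F+a_\pm(\xi-c)$ on $[0,1]$, with $a_-a_+\le0$, then $F(p)\le F$ for
all $p$.

(b) For every $c\in[0,1]$, $F(c,c)\ge\min\{\phi_-(c),\phi_+(c)\}$.
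\end{lem}

\begin{proof}
(a) Let $a^\eps=(1-\vartheta_\eps)a_-+\vartheta_\eps a_+$. Then, almost everywhere,
\[
\partial_tV^\eps+a^\eps(x+W_t)\partial_xV^\eps\ge-F+c\,a^\eps(x+W_t).
\]
As $a^\eps$ is continuous, mollifying $V^\eps$ shows that this can be integrated along any
solution of $\dot\Gamma=a^\eps(\Gamma+W_t)$:
\[
V^\eps(T,\Gamma_T)-V^\eps(0,\Gamma_0)\ge-FT+c(\Gamma_T-\Gamma_0).
\]
If $a_-\ge0\ge a_+$, solve forward from $\Gamma_0=0$. Otherwise solve backward from
$\Gamma_T=0$. In both cases $|\Gamma|\le W_T^*+\eps$. Hence
$V^\eps(T,0)\ge-FT-C(W_T^*+\eps)$, and (a) follows from \eqref{eq:flux}.

(b) The function $cx-t\min\{\phi_-(c),\phi_+(c)\}$ is a supersolution, so it lies above
$V^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
Let $c\in(0,1)$ maximize $\min\{\phi_-,\phi_+\}$. If $\phi_-(c)\ne\phi_+(c)$, then $\bar F$
is the maximum of one of the two fluxes. If $\phi_-(c)=\phi_+(c)$, then
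$\phi_-'(c)\phi_+'(c)\le0$ and Lemma \ref{lem:bounds}(a) applies to the tangent lines. In
both cases every element of $\cG$ has flux at most $\bar F$. By Lemma
\ref{lem:bounds}(b) and compactness of $\cG$, some element has flux exactly $\bar F$.

Let $k,k'$ satisfy the Rankine--Hugoniot relation, with fluxes $F\le F'$. The inequality in
\eqref{eq:dissipative}, in either order, fails exactly when $F<F'$, $k_+<k_+'$ and
$k_->k_-'$. By concavity, this means that $F<F'$ and $\phi_-'(k_-)<0<\phi_+'(k_+)$. So the
set in the statement contains $\cG$, and any two of its elements satisfy the inequality. By
Corollary \ref{cor:maximal} it equals $\cG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $p_1=3/4$, $p_2=1/2$, $p_3=1/4$. On $[0,1]$ put $\phi_\pm=P_\pm/(P_-+P_++P_0)$, where
\[
P_-=\xi^2(1-\xi)^2(\xi-p_2)^2(\xi-p_3)^2,\quad P_+=\xi^2(1-\xi)^2(\xi-p_1)^2,\quad
P_0=\prod_i(\xi-p_i)^2 .
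\]
These fluxes are smooth, nonnegative and nowhere affine. They vanish at $0$ and $1$ and
satisfy $\phi_-+\phi_+\le1$. Moreover $\phi_-=1$ exactly at $p_1$, and $\phi_+=1$ exactly at
$p_2$ and $p_3$. We take the datum $p=(p_1,p_3)$.

\emph{Step 1: The easy bounds.} Claim (1) follows from the description of the vanishing
viscosity germ recalled above. For (2), the potential satisfies
$\partial_tV\ge-\max_\xi\phi^\eps(x,\xi)$, and $\phi^\eps(0,\cdot)=(\phi_-+\phi_+)/2\le1/2$. For
small $\eta>0$, Lemma \ref{lem:bounds}(a) applies with $c=5/8$, $a_\pm=\mp\eta$ and
$F=1-\eta/16$. So $F(p)<1$, and it remains to prove $F(p)>1/2$.

\emph{Step 2: Three supporting lines.} For $i=1,2,3$ let
\[
\ell_i(t)=\max_x\big(V(t,x)-p_ix\big),\qquad\alpha_i=\ell_i-p_iW,\qquad\beta_i=-\dot\ell_i .
\]
The maxima exist because $V$ is affine with slope $p_1$ on the far left and slope $p_3$ on
the far right. The $\ell_i$ are adapted and Lipschitz, with $\ell_i(0)=0$ and $\beta_i\ge0$.
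Each difference $\alpha_i-\alpha_j$, $i\ne j$, is a nonzero multiple of $W$ plus an adapted
Lipschitz process, so it spends zero time at $0$. Let $E_i$ be the set of $(t,\omega)$ where
$\alpha_i$ is the smallest of the three. We claim that, almost everywhere,
\begin{equation}\label{eq:rates}
\beta_1\ge1_{E_2}+1_{E_3},\qquad\beta_2\ge1_{E_1},\qquad\beta_3\ge1_{E_1}+1_{E_2}.
\end{equation}

Consider first the same quantities for $V^\eps$. Let $x_i$ be a maximizer and
$y_i=x_i+W_t$. The function $\ell_i(t)+p_ix$ touches $V^\eps$ from above at $x_i$. Hence
$\beta_i\ge\phi^\eps(y_i,p_i)$ whenever $\ell_i$ is differentiable. Also
$\alpha_j\ge\alpha_i+(p_i-p_j)y_i$ for all $j$. If $\alpha_i-\alpha_j>\eps$, it follows that
$y_i<-\eps$ when $j>i$, and $y_i>\eps$ when $j<i$. In the cases $i=1$, $i=3$ and
$(i,j)=(2,1)$, this gives $\beta_i\ge1$. These bounds pass to the uniform limit $\eps\to0$ on
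the open sets of times $\{\alpha_j<\alpha_i\}$, which proves \eqref{eq:rates}.

\emph{Step 3: Contradiction.} Suppose that $F(p)\le1/2$, and write
$[X]_T=T^{-1}\E\int_0^TX\,dt$. Since $\ell_i(T)\ge V(T,0)$, we have
$[\beta_i]_T\le1/2+o(1)$ as $T\to\infty$. By \eqref{eq:rates},
$\beta_1+\beta_3\ge1+1_{E_2}$. Consequently the nonnegative processes
\[
1_{E_2},\qquad\beta_1-1_{E_3},\qquad\beta_3-1_{E_1}
\]
have averages tending to $0$, and $[1_{E_1}]_T\to1/2$. Then $[\beta_2-1_{E_1}]_T\to0$ as well.

Put $Y=\alpha_3-\alpha_2$ and $Z=\alpha_1-\alpha_3$, so that
\[
dY=(\beta_2-\beta_3)\,dt+\tfrac14dW,\qquad dZ=(\beta_3-\beta_1)\,dt-\tfrac12dW .
\]
We have shown that $[|\beta_2-\beta_3|]_T\to0$ and
$[|\beta_3-\beta_1+\operatorname{sgn}Z|]_T\to0$. In particular $\E|Y_T|=o(T)$. It\^o's formula
for the convex function $\psi(z)=\la z\ra$ gives $[\psi''(Y)]_T\to0$. Hence
$[1_{|Y|\le R}]_T\to0$ for every $R$. The definition of $\ell_i$ implies
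$\alpha_2\le(\alpha_1+\alpha_3)/2$. So outside $E_2$, $\alpha_2$ lies between $\alpha_1$ and
$\alpha_3$, and $|Y|\le|Z|$. Therefore $[1_{|Z|\le R}]_T\to0$ for every $R$. It\^o's formula now
gives $\E\psi(Z_T)/T\to-1$, which is impossible because $\psi>0$.
\end{proof}

\section{Appendix A: stability with respect to the flux}

We prove Proposition \ref{prop:stab}. The argument combines the kinetic doubling of
variables of Debussche, Vovelle \cite{DV}, a weight solving an auxiliary equation as in
\cite{GM}, and a corrector in the spirit of Zvonkin \cite{Zvo} and \cite{FGP}.

By scaling we take $\sigma=1$. Consider two sequences of regular fluxes
$A_j,\bar A_j\in\cA_K$ with $A_j-\bar A_j\to0$ in $L^1_{loc}$, and solutions $u^j,v^j$ whose
data converge in $L^1_{loc}$ to the same $u_0$. It suffices to prove that
$\sup_{t\le T}\E\|u^j_t-v^j_t\|_{L^1(B_R)}\to0$.

We drop the index $j$. By interpolation, the bounded function
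$\eta=\sup_\xi(|A-\bar A|+|A_\xi-\bar A_\xi|)$ tends to $0$ in $L^1_{loc}$. We may take
$\mu_A=\sup_\xi(|\nabla A|+|\nabla A_\xi|)$, a bounded Lipschitz function, and likewise for
$\bar A$. Fix $\eps\in(0,1)$ and put
\[
\delta=\eps^{3/4},\qquad\lambda=\eps^{-1/2}.
\]
Constants depend only on $d,K,T$. By $o(1)$ we mean a quantity that tends to $0$ as
$j\to\infty$ with $\eps$ fixed.

\emph{Step 1: Doubling of variables.} The function $f=1_{\xi<u}$ satisfies
\[
df+\big(A_\xi\cdot\nabla f-\dv A\,\partial_\xi f\big)dt+\nabla f\circ dW=\partial_\xi m
\]
for a nonnegative measure $m$. This is the kinetic formulation \cite{Dal} of
\eqref{eq:random}, transformed back by the flow. The balance for the entropy $u^2/2$ gives
$\E\,m([0,T]\times B_1(x)\times\R)\le C$ for all $x$. Let $\bar m$ be the measure associated
with $v$. Write $y=x-z$, $\chi=1_{\xi<u(t,x)}1_{\zeta>v(t,y)}$ and
\[
a=A_\xi(x,\xi),\quad\bar a=\bar A_\xi(y,\zeta),\quad b=\dv A(x,\xi),\quad\bar b=\dv\bar A(y,\zeta).
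\]
The fields $(a,-b)$ and $(\bar a,-\bar b)$ are divergence free. For a test function
$\Phi(x,z,\xi,\zeta)$, the product rule and It\^o's formula give
\begin{equation}\label{eq:doubling}
\E\int\chi\Phi\,\Big|_0^t=\E\int_0^t\!\!\int\chi\,\cL\Phi-\E\int H\,dm\,dz-\E\int\bar H\,d\bar m\,dz,
\end{equation}
where the measures are restricted to $[0,t]$ and
\begin{gather*}
\cL=\tfrac12\Delta_x+a\cdot\nabla_x+(a-\bar a)\cdot\nabla_z-b\,\partial_\xi-\bar b\,\partial_\zeta,\\
H=\int_{\zeta>v}\partial_\xi\Phi\,d\zeta,\qquad\bar H=-\int_{\xi<u}\partial_\zeta\Phi\,d\xi .
\end{gather*}

\emph{Step 2: The test function.} Let $\rho_\eps(z)=c\,\eps^{-d}\la z/\eps\ra^{-d-8}$ and
$\theta(s)=c'\delta^{-1}e^{-\la s/\delta\ra}$ be probability densities, and let
$w(x)=\la x\ra^{-d-1}$. Then $|\nabla\rho_\eps|\le C\rho_\eps/(\eps+|z|)$ and
$|\theta'|\le\theta/\delta$. From now on $\theta$ is evaluated at $\xi-\zeta$. We write
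$[G]=\iint G\rho_\eps w\,dx\,dz$ and $\|G\|_{ul}=\sup_x\|G\|_{L^1(B_1(x))}$.

For $\kappa\ge1$ let $R_\kappa=(\kappa-\frac12\Delta)^{-1}$. The heat kernel $p_t$ satisfies
$p_t*\mu_A\le C(1+t^{-1/2})$, so $R_\kappa\mu_A\le C\kappa^{-1/2}$. Multiplying the equation for
$G=R_\kappa g$ by $G$ times the square of a cutoff gives
\begin{equation}\label{eq:energy}
\||\nabla G|^2\|_{ul}\le C\|G\|_\infty\big(\|g\|_{ul}+\|G\|_\infty\big).
\end{equation}

The \emph{weight} is $\Lambda=\rho_\eps(z)\,w(x)\,(1+P-P^2)$, where
\[
P=L\,R_\kappa M(\cdot,z),\qquad M(x,z)=\mu_A(x)+\int_0^1\mu_A(x-sz)\,ds .
\]
The constant $L$ is chosen in Step 3, and then $\kappa$ is chosen so that $0\le P\le1/4$.
Both depend only on $d$ and $K$. Let $\nabla P$ be the gradient in $(x,z)$. For each $z$, the
functions $M$ and $|\nabla P|^2$ are bounded in $\|\cdot\|_{ul}$, the latter by
\eqref{eq:energy}. Moreover
\[
\tfrac12\Delta_x(P-P^2)=(1-2P)(\kappa P-LM)-|\nabla_xP|^2 .
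\]
The last term absorbs the terms linear in $\nabla_xP$, and we obtain
\begin{equation}\label{eq:weight}
\tfrac12\Delta_x\Lambda+K|\nabla_x\Lambda|\le\rho_\eps w\,(C-LM/2).
\end{equation}

The \emph{corrector} is
\[
h(x,z,\zeta)=U(x,\zeta)-\bar U(y,\zeta),\qquad U=R_\lambda\dv A,\quad\bar U=R_\lambda\dv\bar A .
\]
It satisfies $\frac12\Delta_xh=\lambda h-D$, where $D=\dv A(x,\zeta)-\dv\bar A(y,\zeta)$. We have
\[
\|\nabla p_t\|_{L^1}\le Ct^{-1/2},\qquad
\|\nabla p_t-\nabla p_t(\cdot-z)\|_{L^1}\le Ct^{-15/16}|z|^{7/8}.
\]
Since $A$ and $A_\xi$ are bounded, it follows that $|U|+|\partial_\zeta U|\le C\eps^{1/4}$ and
\begin{equation}\label{eq:h}
\mathsf h:=\sup_\zeta\big(|h|+|\partial_\zeta h|\big)\le C|z|^{7/8}+r(y).
\end{equation}
Here $r=\sup_\zeta(|U-\bar U|+|\partial_\zeta(U-\bar U)|)$ is bounded by the convolution of $\eta$
with a fixed $L^1$ kernel. So $r$ is bounded and tends to $0$ locally uniformly. Put
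$\mathsf U=\sup_\zeta(|\nabla U|+|\nabla\bar U|)$. By \eqref{eq:energy} for $U$, $\bar U$ and their
$\zeta$-derivatives, and the Sobolev embedding in $\zeta\in[-1,2]$,
\begin{equation}\label{eq:U}
\|\mathsf U^2\|_{ul}\le C\eps^{1/4},\qquad
\frac{\sup_\zeta|h|}{\eps+|z|}\le\int_0^1\mathsf U(x-sz)\,ds+\frac{r(y)}\eps .
\end{equation}
We use \eqref{eq:doubling} with $\Phi=\Lambda(\theta-h\theta')$.

\emph{Step 3: The principal part.} Let $I=\iint\chi\theta\,d\xi\,d\zeta$. Then
$(u-v)^+\le I\le(u-v)^++C\delta$, with $u=u(t,x)$ and $v=v(t,y)$. We compute
\begin{align*}
\cL(\Lambda\theta)+\Lambda\theta'D={}&\theta\big(\tfrac12\Delta_x\Lambda+a\cdot\nabla_x\Lambda\big)
+\theta\big(A_\xi(x,\xi)-A_\xi(x,\zeta)\big)\cdot\nabla_z\Lambda\\
&+\theta\big(A_\xi(x,\zeta)-\bar a\big)\cdot\nabla_z\Lambda
-\Lambda\theta'\big(\dv A(x,\xi)-\dv A(x,\zeta)\big),
\end{align*}
and we integrate the four terms against $\chi\,d\xi\,d\zeta$. Note that
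$|\nabla_z\Lambda|\le C\rho_\eps w\big((\eps+|z|)^{-1}+|\nabla P|\big)$.

The first term gives at most $I\rho_\eps w(C-LM/2)$, by \eqref{eq:weight}.

The second term is antisymmetric in $(\xi,\zeta)$, so the square $(v,u)^2$ does not
contribute. The rest of $\{\xi<u,\zeta>v\}$ lies in $\{\xi\le v\le\zeta\}\cup\{\xi\le u\le\zeta\}$.
Hence this term gives at most $C\delta^2|\nabla_z\Lambda|$.

In the third term,
$\Theta:=\sup_\zeta|A_\xi(x,\zeta)-\bar a|\le\min\{2K,\,|z|M+\eta(y)\}$. So it gives at most
$C\rho_\eps w(MI+\eta(y)/\eps+\Theta|\nabla P|)$. By the Cauchy--Schwarz inequality,
$[\Theta|\nabla P|]\le C\eps^{1/2}+o(1)$.

The fourth term gives at most $C\Lambda\mu_A(x)(I+\delta)$.

The constants in front of $MI$ do not depend on $L$ or $\kappa$. Choosing $L$ large, we
conclude that
\begin{equation}\label{eq:principal}
\int\chi\big(\cL(\Lambda\theta)+\Lambda\theta'D\big)\le C[I]+C\eps^{1/2}+o(1).
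\end{equation}

\emph{Step 4: The corrector.} We have $\cL(\Lambda h\theta')=-\Lambda\theta'D+\mathcal R$, where
\begin{align*}
\mathcal R={}&\theta'\Big\{\lambda\Lambda h+\tfrac12h\Delta_x\Lambda+\nabla_xh\cdot\nabla_x\Lambda
+a\cdot\nabla_x(\Lambda h)+(a-\bar a)\cdot\nabla_z(\Lambda h)-\bar b\Lambda\partial_\zeta h\Big\}\\
&-\theta''\Lambda h(b-\bar b).
\end{align*}
Thus $\cL\Phi$ is the expression estimated in \eqref{eq:principal}, minus $\mathcal R$. For any
$G(\xi,\zeta)$, one integration by parts in $\xi$ gives
\[
\Big|\iint\chi G\theta'\Big|+\delta\Big|\iint\chi G\theta''\Big|\le C\sup\big(|G|+|\partial_\xi G|\big).
\]
Therefore $|\int\chi\mathcal R|$ is at most a constant times
\[
\Big[\mathsf h\big(\lambda+M+|\nabla P|^2\big)+(1+|\nabla P|)\big(\mathsf U(x)+\mathsf U(y)\big)
+\frac{\sup_\zeta|h|}{\eps+|z|}+\frac{\mathsf h}\delta\big(\mu_A(x)+\mu_{\bar A}(y)\big)\Big].
\]
By \eqref{eq:h}, \eqref{eq:U} and the Cauchy--Schwarz inequality, this is at most
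$C\eps^{1/8}+o(1)$. In the same way,
$|\int\chi\Lambda h\theta'|\le C[\mathsf h]\le C\eps^{7/8}+o(1)$ at every time.

\emph{Step 5: The measures, and conclusion.} Explicitly,
\begin{align*}
H&=\Lambda\Big(\theta(\xi-v)-h(v)\theta'(\xi-v)-\int_v^\infty\partial_\zeta h\,\theta'\,d\zeta\Big),\\
\bar H&=\Lambda\big((1+\partial_\zeta h)\,\theta(u-\zeta)-h\,\theta'(u-\zeta)\big).
\end{align*}
Put $s=\mathsf h/\delta$. Since $|\theta'|\le\theta/\delta$, $\theta\le C/\delta$ and $1-s\ge-s^8$, both
$H$ and $\bar H$ are bounded below by $-C\rho_\eps w\,(s+s^8/\delta)$. By \eqref{eq:h} and the local
bounds on $m$ and $\bar m$, the last two terms in \eqref{eq:doubling} are at most
\[
C\big(\eps^{7/8}\delta^{-1}+\eps^7\delta^{-9}\big)+o(1)\le C\eps^{1/8}+o(1).
\]
Gronwall's lemma now yields
\[
\sup_{t\le T}\E\big[(u_t(x)-v_t(y))^+\big]\le C\big[|u_0(x)-u_0(y)|\big]+C\eps^{1/8}+o(1).
\]
The same estimate holds with $u$ and $v$ exchanged, and with either of them in both places.
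Restrict the integrals to $|z|\le1$, where $w(x)$ and $w(y)$ are comparable, and use
\[
(u(x)-v(x))^+\le(u(x)-v(y))^++(v(y)-v(x))^+ .
\]
Letting $j\to\infty$ and then $\eps\to0$ completes the proof.\qed

\end{document}
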